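\documentclass[12pt,aps,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Microstructure and sign of the thermodynamic curvature of Kerr-Newman-AdS black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ruppeiner curvature $R$ of the RN-AdS black hole is known to change sign when the squared electric potential passes through $1/2$. For rotating black holes the corresponding picture has rested on numerical plots. We take $n=\pi\sqrt{Q^4+4J^2}/S$ as the order parameter and study the sign of $R$ analytically for every charge $Q$ and every angular momentum $J\neq0$. We prove that at any pressure a locally stable black hole with $n\le 1/2$ has $R<0$, and that the constant $1/2$ is optimal. At and below the critical pressure, $R$ changes sign at exactly one value $n_0$, and $1/2<n_0<4/7$. Along the coexistence curve the large black hole always has $R<0$, while the curvature of the small black hole changes sign exactly once. The RN-AdS result is recovered as $J\to0$.
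\end{abstract}

\maketitle

\section{Introduction}

Black hole thermodynamics joins gravity to quantum theory and statistical physics, and one of its oldest questions is what the macroscopic laws reveal about the underlying degrees of freedom. In AdS spacetime this question can be posed in the language of fluids. The cosmological constant acts as a pressure and the mass as an enthalpy~\cite{Kastor}, and the RN-AdS black hole has a first-order transition of van der Waals type~\cite{Chamblin,Kubiznak}. So does the Kerr-Newman-AdS (KN-AdS) black hole at fixed charge $Q$ and angular momentum $J$~\cite{Caldarelli,Cheng}. Recently Lee, Lee and Thakur proved that its critical point is unique, and obtained its Landau coefficients and its exact coexistence curve~\cite{Lee}.

Wei and Liu proposed to describe the transition in terms of black hole molecules and to probe these with the Ruppeiner curvature $R$~\cite{Wei2015,Zangeneh}. Empirically, $R<0$ signals attraction and $R>0$ signals repulsion~\cite{Ruppeiner}. Guo, Li, Zhang and Zhao~\cite{Guo} built an order parameter from the electric potential $\varphi=Q/r_+$. They modelled the RN-AdS black hole as a binary fluid in which $\varphi^2$ is the share of the charged molecules. On the coexistence curve they found that the low potential phase has $R<0$, and that the curvature of the high potential phase changes sign once, at
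\begin{equation}\label{RN}
\varphi^2=\frac12,\qquad \frac{T}{T_c}=\frac{3\sqrt3}{2}\,(7-3\sqrt5)\approx0.758 .
\end{equation}
The curvature used there stays finite at the critical point. Wei, Liu and Mann replaced it by the curvature of the metric of energy and volume fluctuations, which diverges there, and found the same threshold~\cite{WLM}. This second metric is the one we use.

Much less is known when the black hole rotates. Wei and Liu computed $R$ for the uncharged Kerr-AdS black hole~\cite{WeiKerr}; see also Ref.~\cite{Dehyadegari}. Their plots show one sign change on the coexisting small branch, at $P=0.5151P_c$, and none on the large branch. The KN-AdS curvature has been used to study asymptotically flat limits~\cite{Flat}, and other fluctuation variables were considered in Ref.~\cite{Sahay}. To our knowledge there is no proof of this sign pattern even for $Q=0$, and no criterion valid for general $Q$ and $J$. The difficulty is that $R$ is a rational function of high degree in three independent ratios.

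In this paper we replace $\varphi^2$ by
\begin{equation}\label{ndef}
n=\frac{\pi\sqrt{Q^4+4J^2}}{S}.
\end{equation}
We prove that a locally stable KN-AdS black hole with $J\ne0$ can have $R\ge0$ only if $n>1/2$, whatever the pressure. For $P\le P_c$ we prove that there is a single threshold $n_0\in(1/2,4/7)$, and that it meets the coexistence curve exactly once. In the second part we describe the phase transition in terms of $n$. In the third part we write $R$ as a sum of two products and determine its sign. The last part contains our conclusions. We set $\hbar=c=k_B=G=1$. Decimal constants in inequalities are exact or rounded in the safe direction.

\section{Phase transition of KN-AdS black hole}

Let $s=S/\pi$ and $\lambda=1/l^2=8\pi P/3$. The mass is given by~\cite{Caldarelli}
\begin{equation}\label{mass}
F(s,\lambda)\equiv4M^2=\frac{(s+Q^2+\lambda s^2)^2+4J^2(1+\lambda s)}{s},
\end{equation}
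and $dM=TdS+VdP$ at fixed $Q$ and $J$. With $\Sigma=\sqrt{Q^4+4J^2}$ we introduce
\begin{equation}
n=\frac{\Sigma}{s},\quad x=\lambda s,\quad e=\frac{Q^2}{\Sigma},\quad k=\lambda\Sigma=xn,\quad
q=\frac{Q^2}{s}=en,\quad j=\frac{4J^2}{s^2}=n^2-q^2 .
\end{equation}
The independent variables are $(n,x,e)$, and $k$ measures the pressure. The Kerr-AdS black hole has $e=0$. The RN-AdS black hole has $e=1$, and then $n=\varphi^2$. Unless stated otherwise $J\neq0$, so that $0\le e<1$. We abbreviate
\begin{equation}
y=1+x,\qquad m=1+x+q,\qquad t=1+3x-q .
\end{equation}
From Eq.~(\ref{mass}) we get $s^2F_{sss}=6(x^2-n^2)$ and
\begin{align}
f&\equiv F/s=m^2+jy=y^2+n^2+2qy+jx,\nonumber\\
p&\equiv F_s=mt-j=1+4x+3x^2+2qx-n^2,\\
h&\equiv sF_{ss}=2n^2+4x+6x^2 .\nonumber
\end{align}
The temperature and the heat capacity are
\begin{equation}
T=\frac{p}{4\pi\sqrt{sf}},\qquad C_P=\frac{2Sp}{\nu},\qquad\text{where}\quad
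\nu=2h-w,\quad w=\frac{p^2}{f},\quad z=\frac pf .
\end{equation}
We call a state \emph{locally stable} if $T>0$ and $C_P>0$, that is, if $p>0$ and $\nu>0$. Such a state obeys
\begin{equation}\label{basic}
t>0,\qquad z\le t/m,\qquad w\le t^2,\qquad\text{and}\quad f\le(y+n)^2\ \text{ if } n\le1 .
\end{equation}

The phase structure was obtained in Ref.~\cite{Lee}. We repeat the argument in the form needed below. Define
\begin{gather}
\sigma=x+n,\qquad L=1-\sigma^2-2(1-e)k,\qquad \Gamma=2e+(1-e^2)k+2\sigma,\nonumber\\
H(\sigma,k)=L^2-8(1+\sigma)k\Gamma .
\end{gather}
Since $p=L+4x(1+\sigma)$ and $f=L+2x(1+\sigma)+n\Gamma$, we have the identity
\begin{equation}\label{Hid}
H=f\,[\,w-8x(1+\sigma)\,]=f\,[\,4(n-x)^2-\nu\,].
\end{equation}
Wherever $L>0$, both $H_\sigma$ and $H_k$ are negative.

The sign of $M_{ss}$ is that of $2FF_{ss}-F_s^2=f\nu$. This function is positive for small and for large $s$, and its derivative $2FF_{sss}$ changes sign only at $x=n=\sqrt k$. By Eq.~(\ref{Hid}), $M(s)$ therefore has one concave interval if $H(2\sqrt k,k)>0$, and none otherwise. Now $H(2\sqrt k,k)$ decreases from $1$ as long as $L>0$. It is negative when $L\le0$, because then $L^2<36k^2$ while $8(1+\sigma)k\Gamma\ge64k^2$. So it has a single zero $k_c(e)$, which is the critical point. At $k=1/20$ we have $L^2\le0.49+0.15e$ and $8(1+\sigma)k\Gamma>0.54+1.1e$. Hence
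\begin{equation}\label{kc}
k_c(e)<1/20 .
\end{equation}

For $k<k_c$ the equal area law gives exactly one common tangent $\pi Ts+G$ to $M(s)$, with contact points $s_1<s_2$. Because $sF$ is a quartic polynomial,
\begin{equation}
sF-4s(\pi Ts+G)^2=\lambda^2(s-s_1)^2(s-s_2)^2 .
\end{equation}
The constant term gives $\lambda s_1s_2=\Sigma$, or
\begin{equation}\label{dual}
n_1=x_2,\qquad n_2=x_1 .
\end{equation}
Thus the value of $n$ in either phase is the size $S/\pi l^2$ of the other phase, and $\sigma=n_1+n_2$ is common to both. This is an instance of the self-reciprocal property discussed in Ref.~\cite{Cui}. The other coefficients give
\begin{equation}\label{coex}
2\pi^2T^2=\lambda(1+\sigma),\qquad 8\pi TG=L,\qquad 4\lambda G^2=k\Gamma ,
\end{equation}
so that $H=0$. Here $T>0$, because $p>0$ when $x>n$. Also $G>0$, because $G$ has the sign of $2f-p=1-x^2+3n^2+4q+2qx+2jx$ and $x_1<n_1$. The coexistence curve is therefore the branch of $H=0$ with $L>0$. On it $d\sigma/dk=-H_k/H_\sigma<0$, and $\sigma\to1$ as $k\to0$.

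We take as the order parameter the difference
\begin{equation}\label{order}
n_1-n_2=\sqrt{\sigma^2-4k}.
\end{equation}
The radicand has a strictly negative derivative with respect to $k$, so the order parameter vanishes as $(P_c-P)^{1/2}$. As the pressure rises from $0$ to $P_c$, $n_1$ decreases strictly from $1$ to $\sqrt{k_c}$, and $n_2$ increases strictly from $0$ to $\sqrt{k_c}$.

\section{Thermodynamic geometry}

At fixed $Q$ and $J$, the metric of energy and volume fluctuations is~\cite{WeiKerr}
\begin{equation}\label{metric}
d\ell^2=\frac{dT\,dS-dP\,dV}{T}=\pi\,(g_1\,ds^2+g_2\,d\lambda^2),\qquad
g_1=\frac{M_{ss}}{M_s},\quad g_2=-\frac{M_{\lambda\lambda}}{M_s}.
\end{equation}
We use the sign convention of Refs.~\cite{WLM,WeiKerr}, in which $R$ is $-2$ times the Gaussian curvature. Put $\alpha=\ln g_1$, $\gamma=\ln g_2$ and $\tau=\ln M_s$, so that $\tau_s=g_1$. The curvature of an orthogonal metric is
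\begin{equation}
\pi R=\frac{\gamma_{ss}+\frac12\gamma_s(\gamma_s-\alpha_s)}{g_1}
+\frac{\alpha_{\lambda\lambda}+\frac12\alpha_\lambda(\alpha_\lambda-\gamma_\lambda)}{g_2}.
\end{equation}
The relation $(M_s)_{\lambda\lambda}=-(g_2M_s)_s$ reads $\tau_{\lambda\lambda}+\tau_\lambda^2=-g_2(\gamma_s+g_1)$. Differentiating it with respect to $s$ gives
\[
\frac{\gamma_{ss}+\gamma_s^2+g_1(\gamma_s+\alpha_s)}{g_1}
+\frac{\alpha_{\lambda\lambda}+\alpha_\lambda^2+2\tau_\lambda\alpha_\lambda}{g_2}=0 .
\]
This removes the second derivatives, and what remains factorizes:
\begin{equation}\label{Rgen}
-2\pi R=\frac{(\gamma_s+2\tau_s)(\gamma_s+\alpha_s)}{g_1}
+\frac{\alpha_\lambda(\alpha_\lambda+\gamma_\lambda+4\tau_\lambda)}{g_2}.
\end{equation}

For the KN-AdS black hole, $F_\lambda^2-2FF_{\lambda\lambda}=16J^2(Q^2s+J^2)=s^4D$, and
\begin{equation}
g_1=\frac{\nu}{2sp},\qquad g_2=\frac{s^3D}{2fp},\qquad D=j(4q+j).
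\end{equation}
So the metric is positive definite on locally stable states. A subscript $x$ denotes a derivative at fixed $n$ and $e$; in particular $f_x=2m+j$ and $p_x=3m+t$. We define
\begin{align}
u&=h_xp-hp_x=4\,[\,1+3x+3x^2(1+q)-n^2(3+6x+q)\,],\nonumber\\
W&=\frac{fp_x-pf_x}{2f}=1+2q+j\rho,\qquad \rho=\frac{3y^2-4qx+n^2}{2f},\qquad d=\frac{4q}{4q+j},
\end{align}
and
\begin{align}
a&=u-wW, & c&=a+3\nu W,\nonumber\\
b&=d\,p+h-2w, & \varepsilon&=12p(x^2-n^2)+\nu(b-3h).\label{abce}
\end{align}
In the order in which they appear, the four factors in Eq.~(\ref{Rgen}) are $b/(sp)$, $\varepsilon/(sp\nu)$, $2sa/(p\nu)$ and $2sc/(p\nu)$. Therefore
\begin{equation}\label{R}
R=-\frac{Z}{S\,p\,\nu^2D},\qquad Z=4fac+Db\varepsilon .
\end{equation}
On a locally stable state, $R$ and $Z$ have opposite signs. Every state treated below has $q\le1/2$ or $x\le1/10$, so $0<\rho\le3/2$ and $W\ge1+2q$. We will also write
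\begin{equation}\label{eta}
\eta=-\frac{\varepsilon}{\nu}=\eta_1+\eta_2,\qquad \eta_1=\frac{12p(n^2-x^2)}{\nu},\qquad \eta_2=3h-b=2h+2w-d\,p .
\end{equation}

The function $Z$ extends continuously to $e=1$. There $D=0$ and
\begin{equation}\label{RNlim}
a=3(1-2n)m^2,\qquad c=12m(x+nx+n^2)>0 .
\end{equation}
So as $J\to0$ the sign of $R$ becomes that of $\varphi^2-1/2$, in agreement with Ref.~\cite{Guo}. For $J\neq0$ we discuss the sign in three ranges of $n$.

\subsection{The range $n\le1/2$, at any pressure}

We show that $Z>0$ on every locally stable state with $n\le1/2$. Put
\[
Y=1-4n^2\ge0,\qquad j_*=\tfrac14-q^2=j+\tfrac14Y,\qquad f_*=m^2+j_*y\ge f .
\]
The three identities
\begin{gather}
u-(1+2q)t^2=3(1-2q)m^2-4j(3+6x+q),\nonumber\\
t^2-w=\frac{j(t^2y+2mt-j)}{f},\qquad m^2=(1+2q)(1+2x)+(q-x)^2\label{ids}
\end{gather}
give
\begin{gather*}
a=3(1+2x)Y+3(1-2q)(q-x)^2+j\Big(\frac Af-4q\Big),\\
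A=(1+2q)(t^2y+2mt-j)-\frac w2\,(3y^2-4qx+n^2).
\end{gather*}
Replacing $(w,j,n^2)$ in $A$ by $(t^2,j_*,1/4)$ gives a lower bound $A_*$. Using $1-2q=4j_*/(1+2q)$ and $j_*f=jf_*+Ym^2/4$, we obtain
\begin{equation}\label{alow}
(1+2q)fa\ \ge\ 3Y\big[(1+2q)(1+2x)f+(q-x)^2m^2\big]+j\,\Pi ,
\end{equation}
where $\Pi=f_*[12(q-x)^2-4q(1+2q)]+(1+2q)A_*$. Explicitly,
\begin{align*}
8\Pi={}&9+18x+15x^2-12x^4+q(32+74x+70x^2-72x^3-216x^4)\\
&+q^2(39+212x+548x^2+624x^3)-q^3(26+96x+216x^2)+32xq^4 .
\end{align*}
Since $q\le1/2$, we have $\Pi\ge\Pi_0+q\Pi_1+q^2\Pi_2$ with
\begin{gather}
\Pi_0=\tfrac98+\tfrac94x+\tfrac{15}8x^2-\tfrac32x^4,\qquad
\Pi_1=4+\tfrac{37}4x+\tfrac{35}4x^2-9x^3-27x^4,\nonumber\\
\Pi_2=\tfrac{13}4+\tfrac{41}2x+55x^2+78x^3 .\label{Pi}
\end{gather}
We also need a bound on $b$. From $w\ge2p-f$,
\[
b\le h-3p+2f\le\tfrac34-\tfrac72x-x^2+4q-2qx-2q^2x .
\]
The right side decreases with $x$, and for $x\le1/2$ it increases with $q$. At $q=1/2$ it equals $(\frac12-x)(\frac{11}2+x)$. Hence
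\begin{equation}\label{bup}
b\le6(\tfrac12-x)\quad(x\le\tfrac12),\qquad\qquad b\le0\quad(x\ge\tfrac12).
\end{equation}

\emph{Case $x\le1/2$.} Using $f\le\frac54+\frac94x+x^2+2qy$, we find
\begin{align*}
\Pi-\tfrac34(1+2q)f\ge{}&\big(\tfrac3{16}+\tfrac9{16}x+\tfrac98x^2-\tfrac32x^4\big)
+q\big(\tfrac58+\tfrac{35}8x+\tfrac{29}4x^2-9x^3-27x^4\big)\\
&+q^2(\Pi_2-3-3x).
\end{align*}
Each bracket is positive, so Eq.~(\ref{alow}) gives
\begin{equation}\label{apos}
a\ge3(1+2x)Y+\tfrac34j>0 .
\end{equation}
Then $c>a$ and $c>3\nu(1+2q)$. Inserting Eq.~(\ref{apos}) into $c=4a+6hW-3u$ gives a third bound,
\begin{equation}\label{clow}
c\ge6x+36qn^2+48qx+3j .
\end{equation}
If $b\varepsilon\ge0$, then $Z>0$. Two possibilities remain.

Suppose first that $b>0$ and $\varepsilon<0$. Then $-\varepsilon\le12p(n^2-x^2)+3h\nu$. Since $4q+j\le1+2q$, we have $3\nu(4q+j)<c$. By Eq.~(\ref{clow}), $12(n^2-x^2)(4q+j)\le\kappa c$ with $\kappa=4/3$. For $x\ge1/4$ we may take $\kappa=3/7$, because then $n^2-x^2\le\frac34n^2$ and $c\ge84qn^2+9j$. Thus $-Db\varepsilon<jc\,b(\kappa p+h)$, while $4fac\ge3jcf$. It is enough to show that $b(\kappa p+h)\le3f$. For $x\le1/4$ we have $h\le p$, $b\le2p(1-z)$ and $f\le49/16$, so
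\[
b(\kappa p+h)\le\tfrac{14}3f^2z^2(1-z)\le\tfrac{56}{81}f^2<3f .
\]
For $1/4\le x\le1/2$ we have $p\le\frac53f$ and $h\le(\frac12+3x)f$. Then Eq.~(\ref{bup}) gives
\[
b(\kappa p+h)\le6(\tfrac12-x)(\tfrac{17}{14}+3x)f\le2.95f .
\]

Suppose next that $b<0$ and $\varepsilon>0$. Then $x>n$ and $\varepsilon<12p(x^2-n^2)\le3pY$. We have $p\le(1+2x)f$ and $|b|\le2t^2-4x-6x^2\le9(1-q)$, where the last bound follows by setting $x=1/2$. Since $9(1-q)(4q+\frac14)<11$,
\[
-Db\varepsilon<33\,(1+2x)fjY .
\]
By Eq.~(\ref{apos}) and the arithmetic-geometric mean inequality, $4fac>4fa^2\ge36(1+2x)fjY$. So $Z>0$ again.

\emph{Case $1/2<x\le1$.} Here $\Pi_0\ge9/8$ and $q\Pi_1+q^2\Pi_2\ge(78q^2-14q)x^3>-0.63$. Hence $a>0$ and $c>0$. Since $b\le0$, it remains to show that $\eta>0$. For all $x\ge1/2$ we have $\nu\ge2h-t^2\ge m(3x+3q-1)>0$ and $p\le mt$. Therefore
\begin{equation}\label{etalow}
\eta\ge-b+6x^2+12x+18n^2-(1-2q)\frac{24x^2}{3x-1}.
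\end{equation}
The last fraction is at most $8x+8$. From $w\ge3p-\frac94f$ we get $-b\ge5p-h-\frac92f$. It follows that
\[
\eta\ge\tfrac{21}2x^2+11x-\tfrac{15}2+q(17x+7)+\tfrac{13}2n^2-\tfrac92jx>0 .
\]

\emph{Case $x>1$.} Now $a$ may be negative, and the second term of $Z$ must compensate. By Eq.~(\ref{ids}), $t^2-w\le jt(t+2)/m\le3jt$. With $j\le j_*$ and $q\le1/2$ this gives
\[
-b\ge2w-h-p\ge9x^2-\tfrac12x-\tfrac34-q(\tfrac52+14x)+q^2(5+18x).
\]
Minimizing over $q$ yields $-b\ge9x^2-\frac{13}4x-\frac54$. The fraction in Eq.~(\ref{etalow}) is now at most $8x+4$, so the displayed bound also yields $\eta\ge15x^2+\frac72x-\frac{19}4$. Multiplying the two bounds, we find
\begin{equation}
-b\eta>\Theta\equiv112x^4-36x^2-36x>0 .
\end{equation}
Indeed, the product minus $\Theta$ exceeds $x(23x^3-\frac{69}4x^2-37x+47)$, which is positive for $x\ge1$. Next, Eq.~(\ref{Pi}) and $78q^2-9q>-0.26$ give
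\[
\Pi\ge\Pi_0-0.26x^3+q(\Pi_1+9x^3)\ge-\frac{(1+16q)\,\Theta}{66},
\]
as one sees by comparing the terms with and without $q$. The bracket in Eq.~(\ref{alow}) is at least $m^4$, and $1\le W/(1+2q)\le\frac{11}8-\frac34q$. Finally, $4q+j=\frac14+4q-q^2-\frac14Y$. Dropping the term $4fa^2$ from $Z$, we obtain
\begin{align*}
\frac Z\nu&\ge12faW-Db\eta\\
&>36Ym^4-\tfrac14jY\Theta+j\Theta\Big[\tfrac14+4q-q^2-\tfrac1{66}\big(\tfrac{33}2-9q\big)(1+16q)\Big].
\end{align*}
The bracket equals $(9q+78q^2)/66\ge0$, and $j\Theta/4\le7x^4$. So $Z>0$ in this case too.

\subsection{The range $n\ge4/7$, for $k\le1/20$}

We begin with bounds that hold whenever $n\ge1/2$, $x\le1/10$ and $p>0$. Let $p_0=\frac34+4x+3x^2$ and $f_0=y^2+\frac14$. Since $q<1.3$, we have $p\le p_0(1+0.2q)$ and $f\ge f_0(1+1.3q)\ge f_0(1+0.2q)^2$. Hence
\begin{equation}\label{wb}
z\le\frac{p_0}{f_0}\le0.81,\qquad w\le\frac{p_0^2}{f_0}\le0.45+5.1x,\qquad \nu\ge4n^2-0.45+2.9x\ge0.55 .
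\end{equation}
Moreover $2h>p$, so $\eta_2>0$ and $\varepsilon<0$. From $c=u+(6h-4w)W$ and $W\ge1+2q$ we get
\begin{equation}\label{cb}
c\ge2.2+x(15.6-24n^2).
\end{equation}

Now let $n^2=16/49+v$ with $v\ge0$, and let $k\le1/20$, so that $x\le7/80$. We show that $Z<0$. We have $p\le1.473-n^2$. Thus $24xn^2\le1.2n<1.5$ and $c>0$. Since $f\le(1+2q)(y^2+n^2y)$,
\[
wW\ge\frac{p^2}{y^2+n^2y}\ge\tfrac43p-\tfrac49(y^2+n^2y).
\]
Also $u$ decreases and $p$ increases with $q$ at fixed $n$ and $x$. Setting $q=0$ in both gives
\begin{equation}
a\le\tfrac19\big[28+68x+76x^2-n^2(92+212x)\big]\le-0.16-10v .
\end{equation}
If $b\ge0$, it follows at once that $Z<0$.

If $b<0$, then $0<2w-h\le1.45-2n^2$. So $v<0.4$, and $c\ge2$ by Eq.~(\ref{cb}). Since $p+h>2w$ by Eq.~(\ref{wb}),
\[
-Db=j^2(2w-h)-4qj(p+h-2w)\le n^4(1.45-2n^2)\le0.113 .
\]
With $h\le1.05+2v$ we also have
\[
-\varepsilon\le12pn^2+(2h-w)(2h+2w)\le6.52+\tfrac92h^2\le11.5+27v .
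\]
Thus $Db\varepsilon\le1.3+3.1v$. On the other hand $f\ge1.32$, so $-4fac\ge1.68+105v$. Hence $Z<0$.

\subsection{The range $1/2\le n\le4/7$}

Consider the rectangle $1/2\le n\le4/7$, $0<x\le1/10$. At fixed $e$, let
\[
\partial=\partial_n-\theta\,\partial_x,\qquad 0\le\theta\le\tfrac12 .
\]
We show that $\partial Z<0$ at every zero of $Z$ in the rectangle.

All states in the rectangle are locally stable. Besides Eq.~(\ref{wb}), they obey
\begin{gather*}
0.67\le p\le0.75+5.3x\le1.28,\qquad h\le1.114,\qquad f\le2.8,\qquad c\ge2.2,\\
\rho\le\tfrac43,\qquad W\le1.1f,\qquad -1.02\le h-2w\le b\le h+\tfrac18f\le1.5,\\
0<\eta_1\le\frac{3(0.75+5.3x)}{0.55+2.9x}\le4.6,\qquad 0<\eta_2\le4.2 .
\end{gather*}
Put $\Delta=D/(12fW)$ and $\zeta=a/(3\nu W)$. Then
\begin{equation}\label{Psi}
\Psi\equiv\frac{Z}{12f\nu W}=a(1+\zeta)-\Delta b\eta,\qquad
\Delta\le\frac{\frac13(4q+\frac13)}{12(\frac54+2q)(1+2q)}\le0.015 .
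\end{equation}

We first estimate $\partial a$. Write $n\partial_nf=2\omega f$. Then $\omega f=qm+jy\le nmy$ and $f=my+\omega f$, so $0\le\omega\le n/(1+n)<1/2$. We have
\[
n\partial_np=2qx-2n^2,\qquad n\partial_nW=2q+2(1-\omega)j\rho+\frac{j(n^2-2qx)}{f}\in[0,W].
\]
It follows that
\[
-n\partial_n(wW)\le4n^2zW+w\,[\,2\omega-(1-2\omega)(2q+2j\rho)\,]\le4.4n^2p+\tfrac43nw .
\]
Since $\partial_nu\le-24n(1+2x)$, we get $\partial_na\le-9.75$.

For the $x$ derivative, $w_x=2zp_x-z^2f_x$ is positive because $W>0$. Since $z\le t/m$, it obeys $w_x\le2z(3m+t)-2mz^2\le6t$. Also $0<f_x/f\le2$, so $\rho_x=(3y-2q)/f-\rho f_x/f$ lies in $[-8/3,\,2.4]$. Hence
\begin{align*}
a_x&\ge u_x-6t(1+2q)-6tj\rho-wj\rho_x\\
&=6-24n^2-6(q-x)(1-2q)-6tj\rho-wj\rho_x\ \ge\ -2.59-3.4-0.76 .
\end{align*}
Together the two estimates give
\begin{equation}\label{da}
\partial a\le-6.3 .
\end{equation}

For the other quantities we use the formulas above together with
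\[
\partial h=4n-\theta(4+12x),\qquad n\,\partial d=-d(1-d),\qquad n\,\partial\ln D=4-d .
\]
Each entry of the following list then follows from these formulas and the entries before it:
\begin{align*}
\partial p&\in[-4.02,\,0], & \partial h&\in[-0.6,\,2.29], & \partial_nw&\in[-3.14,\,0],\\
\partial w&\in[-7.1,\,0], & \partial\nu&\in[-1.2,\,7.8], & \partial(d\,p)&\in[-4.7,\,0],\\
\partial b&\ge-5.3, & \partial\eta_2&\in[-15.4,\,9.3], & \partial\ln\nu&\in[-2.2,\,14.2],\\
\partial\ln f&\in[-1,\,1.34], & \partial\ln W&\in[-0.5,\,2.5], & \partial\ln D&\in[5.25,\,8],\\
\partial\ln\Delta&\in[1.4,\,9.5], & \partial\ln(n^2-x^2)&\in[3.5,\,4.6], & \partial\ln\eta_1&\in[-16.7,\,6.8].
\end{align*}
The upper bound on $\partial\nu$ uses $w_x\le6t\le2h_x$. From the list,
\[
|\partial(\Delta\eta)|=\Delta\,\big|\eta_1\,\partial\ln(\Delta\eta_1)+\eta_2\,\partial\ln\Delta+\partial\eta_2\big|\le125\Delta ,
\]
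and so
\begin{equation}\label{drest}
-\partial(\Delta b\eta)\le0.015\,(5.3\times8.8+1.5\times125)\le3.52 .
\end{equation}

At a zero of $\Psi$ we have $|a|(1+\zeta)=\Delta|b|\eta\le0.2$. If $a\ge0$, then $a\le0.2$ and $\zeta\le0.2/1.65$. If $a<0$, then $1+\zeta=c/(c+|a|)$, and $c\ge2.2$ gives $|a|\le0.22$ and $|\zeta|\le0.091$. In both cases $1+2\zeta\ge0.81$ and $0\le a\zeta\le0.025$. By Eqs.~(\ref{da}) and (\ref{drest}),
\begin{equation}\label{trans}
\partial\Psi=(1+2\zeta)\,\partial a-a\zeta\,\partial\ln(\nu W)-\partial(\Delta b\eta)\le-5.1+0.07+3.52<0 .
\end{equation}

Now consider a curve $x(n)$ that crosses the rectangle with $k\le1/20$ and $0\le-dx/dn\le1/2$. We have shown that $Z>0$ at $n=1/2$, that $Z<0$ at $n=4/7$, and that every zero in between is a downward crossing. So $Z$ has exactly one zero on the curve, and this zero is simple.

An isobar with $k\le1/20$ is such a curve, since $-dx/dn=x/n\le1/5$. Call its zero $n_0(k,e)$. By Eq.~(\ref{RNlim}) and continuity, $n_0\to1/2$ as $e\to1$.

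The coexisting small branch is also such a curve. Differentiating $H=0$ gives
\[
-\frac{dx}{dn}=\frac{\mu+x}{\mu+n},\qquad \mu=\frac{H_\sigma}{H_k}>0,
\]
so we need $\mu\le n-2x$. On this branch $8x(1+\sigma)=w\le0.45+5.1x$, which forces $x<1/15$. Then $k<0.0381$, $\sigma<0.64$, $L>0.51$ and $\Gamma\ge1$. We have
\[
-H_\sigma=4\sigma L+8k\Gamma+16(1+\sigma)k,\qquad -H_k\ge8(1+\sigma)\Gamma=L^2/k ,
\]
and therefore
\[
\mu\le\frac{4\sigma k}{L}+\frac{k}{1+\sigma}+\frac{2k}{\Gamma}<0.3<n-2x .
\]

\subsection{The sign of $R$}

Combining the three ranges with Eq.~(\ref{kc}), we have proved the following for every $Q$ and every $J\ne0$.
\begin{itemize}
\item \emph{At any pressure}, a locally stable black hole with $n\le1/2$ has $R<0$. In other words, $R\ge0$ requires
\begin{equation}\label{main}
S<2\pi\sqrt{Q^4+4J^2}.
\end{equation}
By Eq.~(\ref{RNlim}), the factor $2$ cannot be lowered at any value of $k$.

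\item \emph{For $P\le3/(160\pi\Sigma)$}, a range that contains all $P\le P_c$, there is a single threshold with
\begin{equation}
\tfrac12<n_0(k,e)<\tfrac47 .
\end{equation}
A locally stable black hole, metastable or not, has $R<0$, $R=0$ or $R>0$ according as $n<n_0$, $n=n_0$ or $n>n_0$. The threshold tends to $1/2$ as $J\to0$.

\item \emph{On the coexistence curve}, the large black hole has $n_2<\sqrt{k_c}<1/2$, so $R_2<0$ throughout. For the small black hole there is exactly one pressure $P_0\in(0,P_c)$ at which $R_1=0$. We have $R_1>0$ for $P<P_0$ and $R_1<0$ for $P_0<P<P_c$.
\end{itemize}

By Eqs.~(\ref{Hid}) and (\ref{dual}), $\nu=4(n_1-n_2)^2$ in both coexisting phases. Their curvatures are therefore
\begin{equation}
R_{1,2}=-\frac{1}{16\,(n_1-n_2)^4}\,\frac{Z}{SpD}\bigg|_{(n,x)=(n_{1,2},\,n_{2,1})} .
\end{equation}
At the critical point $\nu=\varepsilon=0$, so $Z=4fa^2$, which is positive by Eq.~(\ref{apos}). With Eq.~(\ref{order}), both curvatures diverge as $-(P_c-P)^{-2}$. This is the exponent that was fitted numerically for $Q=0$ in Ref.~\cite{WeiKerr}.

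For $J\to0$ the coexistence condition becomes $1-\sigma=4\sqrt k$. Then $n_1=1/2$ gives $\sqrt k=(\sqrt5-2)/2$, and we recover Eq.~(\ref{RN}). For $Q=0$, the value $P_0=0.5151P_c$ of Ref.~\cite{WeiKerr} corresponds through Eq.~(\ref{coex}) to $n_0\approx0.538$ and $T\approx0.753T_c$, inside our window for $n_0$.

\section{Discussions and conclusions}

For the RN-AdS black hole, the sign of $R$ is decided by the electric potential~\cite{Guo}. With rotation this role passes to $n$. It is the entropy $\pi\Sigma$ of the asymptotically flat extremal black hole with the same $Q$ and $J$, divided by the actual entropy. In the binary fluid picture, $n$ may be read as the share of the molecules that carry charge or spin. Repulsion then requires this share to exceed one half, at every pressure. Up to the critical pressure, a share of $4/7$ always suffices, and rotation always raises the threshold above its static value. The first-order transition leads from a repulsive phase to an attractive one exactly when $P<P_0$.

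Some restriction on the pressure is needed for the threshold to be unique. For $Q=0$, fixed $n$ and large $x$, Eq.~(\ref{abce}) gives
\[
Z=648\,x^6\,(n^2-\tfrac13)(n^2-\tfrac23)+O(x^5).
\]
Near extremality $p\to0$ and $Z\to-4h^2(2fp_x^2+Dh)<0$. Thus $R$ changes sign at least three times on every sufficiently high Kerr-AdS isobar, although Eq.~(\ref{main}) still holds. We do not claim that the constants $1/20$ and $4/7$ are optimal.

What we have proved concerns the curvature of the metric (\ref{metric}), with $Q$ and $J$ held fixed. Its reading in terms of attraction and repulsion remains empirical, and local stability here does not include superradiant or other dynamical instabilities. The factorized formula (\ref{Rgen}) holds for any enthalpy $M(S,P)$ for which the metric is positive definite. It can therefore serve as a starting point for rotating black holes in higher dimensions.

\end{document}
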